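\documentclass[11pt,twoside]{article}

\usepackage{a4wide}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def\Z{\mathbb{Z}}
\def\nk{\{0,1\}^n_k}
\def\sign{{\rm sign}}
\newcommand{\gap}{\vskip.2cm\noindent}
\newcommand{\epr}{\hfill$\Box$\par}

\begin{document}

\title{\bf Hypergraphic Degree Sequences\\ Turn Hard at a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Fix $k\geq3$ and let $\nk$ be the set of $0/1$ vectors of length $n$ with $k$ ones, identified
with the $k$-subsets of $[n]$. We call any $H\subseteq\nk$ a {\em $k$-hypergraph}, and the sum
$\sum H$ of its edges its {\em degree sequence}. No degree exceeds $D:=\binom{n-1}{k-1}$. Given
integers $0\leq\delta<\Delta\leq D$, we ask how hard it is to recognize the degree sequences
among the vectors $d\in\{\delta,\dots,\Delta\}^n$.

For graphs recognition is easy by Erd\H{o}s and Gallai \cite[1960]{EG}. For $3$-hypergraphs with
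unrestricted degrees, the question of Colbourn, Kocay, and Stinson \cite[1986]{CKS} was answered
by Deza, Levin, Meesum, and Onn \cite[2018]{DLMO}, \cite[2019]{DLMO2}, who proved NP-completeness.
Their theorem has been sharpened for two kinds of ranges. For $k=3$ and degrees between $\alpha D$
and $\beta D$, Logsdon, Maheshwari, Mikl\'os, and Zhang \cite[2024]{LMMZ} found a curve in the
$(\alpha,\beta)$-plane with the problem polynomial on one side and NP-complete on the other, even
if the range is only $n^{1+\gamma}$ wider than a critical one, for any $\gamma>0$. They left the
curve itself unresolved. For all $k$ and degrees between $n^{\alpha}$ and $6n^{\beta}$, where
$\beta<k-1$, Mikl\'os, Ruszink\'o, and Zavalnij \cite[2025]{MRZ} proved NP-completeness if
$\beta\geq(1+\alpha)(1-1/k)$ and gave a linear time algorithm otherwise.

We show that for every $k$ the passage from easy to hard is governed by one explicit number.
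Put $R:=\Delta-\delta$ and
$$h_j(a):=\sum_{i=j}^k(i-j)\binom ai\binom{n-a}{k-i},\qquad
f_j(a):=(k-j)a\Delta-j(n-a)\delta-kh_j(a),$$
and define the {\em excess} of the range to be
$$t\ :=\ \max\big\{\lceil f_j(a)/R\rceil\ :\ 1\leq j\leq k-1,\ 0\leq a\leq n\big\}.$$

\gap{\bf Theorem:}
For every $k\geq3$ there is an $\varepsilon>0$ such that the following hold for all
$n,\delta,\Delta$.

\noindent
(a) Any nonempty $3$-SAT formula with at most $\varepsilon t$ clauses can be converted in time
$n^{O(1)}$ to a vector $d\in\{\delta,\dots,\Delta\}^n$ which is a degree sequence exactly when the
formula is satisfiable.

\noindent
(b) If $t\leq0$ then every $d\in\{\delta,\dots,\Delta\}^n$ with sum divisible by $k$ is a degree
sequence.

\noindent
(c) If $1\leq t\leq\varepsilon\,(n\min\{\delta,D-\Delta\})^{1/k}$ then the degree sequences in
$\{\delta,\dots,\Delta\}^n$ can be recognized in time $2^{O(t\log t)}n^{O(1)}$.

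\vskip.2cm
The Exponential Time Hypothesis (ETH) implies that $3$-SAT with $\ell$ clauses cannot be solved
in time $2^{o(\ell)}$ \cite[2001]{IPZ}. So under ETH the exponent in (c) is optimal up to the
factor $\log t$.

\gap{\bf Corollary:}
Let $\delta,\Delta$ be functions of $n$, computable in time $n^{O(1)}$, with $0<\delta<\Delta<D$
for large $n$. Consider the recognition of degree sequences in $\{\delta,\dots,\Delta\}^n$.

\noindent
(i) The problem is NP-complete if $t\geq n^{\Omega(1)}$, and is in P if
$t\leq O(\log n/\log\log n)$. Under ETH, it is not NP-hard if $t\leq n^{o(1)}$, and is not in P if
$t/\log n\to\infty$.

\noindent
(ii) Let $\delta=\lceil\alpha D\rceil$ and $\Delta=\lfloor\beta D\rfloor$ with constants
$0<\alpha<\beta<1$. Put $\tau_j(p):=\sum_{i\geq j}\binom kip^i(1-p)^{k-i}$, define $p_j\in(0,1)$
by $\tau_{j+1}(p_j)=\alpha$, and let $\beta^*:=\min_{1\leq j<k}\tau_j(p_j)$. The problem is in P
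if $\beta\leq\beta^*$. If $\beta>\beta^*$ then it is NP-complete, and under ETH it has no
$2^{o(n)}$ time algorithm.

\noindent
(iii) Let $\delta=o(n^{k-1})$, let $\Delta^*:=k\,((k-1)!)^{-1/k}(\delta n)^{1-1/k}$, and fix
$\gamma>0$. The problem is in P if $\Delta\leq(1-\gamma)\Delta^*$, and is NP-complete if
$\Delta\geq(1+\gamma)\Delta^*$.

\vskip.2cm
Part (ii) settles the critical case of \cite{LMMZ} and extends that dichotomy to all $k$. Part
(iii) refines the threshold exponent of \cite{MRZ} to the exact constant. Part (i) shows that,
under ETH, ranges of intermediate complexity lie between the easy and the hard ones. We do not
determine whether the problem is in P when $t$ grows faster than $\log n/\log\log n$ but is
$O(\log n)$.

Several ingredients are borrowed. Forcing edges by a weight vector is the method of \cite{DLMO2};
see also Liu \cite[2013]{Liu}. Placing a hard instance between a class of high degree and a class
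of low degree is done in \cite{LMMZ,MRZ}. Degree transfers and the passage to the least balanced
sequence are used by Li and Mikl\'os \cite[2023]{LM} and in \cite{LMMZ,MRZ}. An integer program
on edge types is used by Brown and Mikl\'os \cite[2026]{BM} for sequences with few distinct
entries. The main new step is in (c): all but $O(t)$ of the vertices can be merged into two
classes, however many distinct degrees they have.

\gap{\em Proof of the Theorem. }
Implied constants depend only on $k$. We write $y(S):=\sum_{i\in S}y_i$ and $r^+:=\max\{r,0\}$.
We begin with some facts needed throughout.

If $|S|=a$ then $h_j(a)=\sum_x(x(S)-j)^+$, with the sum over $\nk$. So if $H$ has $m$ edges and
degree sequence $e$, then
\begin{equation}\tag{I}
jm+h_j(a)-e(S)\ =\ \sum_{x\notin H}(x(S)-j)^++\sum_{x\in H}(j-x(S))^+\ \geq\ 0.
\end{equation}
Let $h'_j(a):=\sum_x(j-x(S))^+=h_{k-j}(n-a)$. Then $k(h_j(a)-h'_j(a))=D(ka-jn)$, which gives
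\begin{equation}\tag{II}
f_j(a)\ =\ (k-j)aR-k\Big(\big(1-\tfrac\delta D\big)h_j(a)+\tfrac\delta D\,h'_j(a)\Big).
\end{equation}
Passing to complementary hypergraphs replaces $d_i,\delta,\Delta$ by $D-d_i,D-\Delta,D-\delta$.
By the same identity the new $f_{k-j}(n-a)$ is the old $f_j(a)$. So complementation preserves
$t$, and when working with one pair $(j,a)$ we may assume $a\leq n/2$.

For a given $1\leq j<k$ let $g(b):=h_j(b+1)-h_j(b)$. This counts the $x\in\nk$ which contain a
given vertex and at least $j$ of $b$ other given vertices. We have
\begin{equation}\tag{III}
f_j(b+1)-f_j(b)=k(\mu-g(b)),\qquad\mbox{where}\quad
\mu:=\Delta-\tfrac jkR=\delta+\tfrac{k-j}kR.
\end{equation}
Also $g(b)\leq b^jn^{k-1-j}$ and $g(b+1)-g(b)=\binom b{j-1}\binom{n-2-b}{k-1-j}$. Suppose that
$f_j(a)>0$ and $2k\leq a\leq n/2$. Counting the $x$ with $x(S)=j\pm1$ shows that both $h_j(a)$
and $h'_j(a)$ are $\Omega(a^{j+1}n^{k-1-j})$, so $R=\Omega(a^jn^{k-1-j})$ by (II). Hence, for
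such $(j,a)$,
\begin{equation}\tag{IV}
g(b)=O(R)\quad\mbox{and}\quad 0\leq g(b+1)-g(b)=O(R/a)\qquad\mbox{for }0\leq b\leq 3a/2.
\end{equation}

If $e=\sum H$ and $e_u>e_v$, then in some edge containing $u$ but not $v$ we can replace $u$ by
$v$ without repeating an edge. Say that $e$ {\em majorizes} an integer vector $d$ on
$U\subseteq[n]$ if $e(U)=d(U)$ and, for each $b$, the $b$ largest entries of $e$ on $U$ sum to at
least as much as those of $d$. It is classical that on $U$ the vector $d$ is then obtained from
$e$ by unit transfers from larger to smaller entries and a permutation. So $H$ can be modified to
have degrees $d$ on $U$, with no edge changing outside $U$. In particular we can {\em balance}
$U$, that is, make its degrees differ by at most one. We use the following test for majorization.
\begin{itemize}
\item[(V)] Let $e(U)=d(U)$ and $\delta'\leq d_i\leq\Delta'$ for $i\in U$. If $U$ splits into a
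part on which $e$ averages at least $\Delta'$ and a part on which $e$ averages at most $\delta'$,
then $e$ majorizes $d$ on $U$.
\end{itemize}
Indeed, for $b$ up to the size of the first part, the $b$ largest entries of $e$ sum to at least
$b\Delta'$. For larger $b$, the $|U|-b$ smallest entries sum to at most $(|U|-b)\delta'$.

\vskip.2cm
The proof passes through four decision problems.

\gap
(1) Given nonempty sets $I_q$ of Boolean variables, of total size $\ell:=\sum_q|I_q|$, does some
assignment make exactly one variable true in each set?

\noindent
(2) Let $w\in\Z^X$ be such that no nonempty subset of $X$ of size less than $k$ has weight zero,
and let $F$ be the family of $k$-subsets of weight zero. Given $c\in\Z^X$ with
$0\leq c\leq\sum F$ and $wc=0$, does some $G\subseteq F$ have degree sequence $c$?

\noindent
(3) Is a given $d\in\{\delta,\dots,\Delta\}^n$ a degree sequence?

\noindent
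(4) Given $d$ and a partition $[n]=U\cup X\cup L$, does some degree sequence $e$ agree with $d$
on $X$ and satisfy $e(U)=d(U)$ and $e(L)=d(L)$?

\vskip.2cm
Problem (1) contains the one-in-three problem of Schaefer \cite[1978]{Sch}, and $3$-SAT reduces
to it with $\ell$ at most $15$ times the number of clauses, in a well known way. Regard literals
as variables, take a set $\{u,\bar u\}$ for each complementary pair, and for each clause
$u_1\vee u_2\vee u_3$ take $\{\bar u_1,y_1,y_2\}$, $\{y_2,u_2,y_3\}$, $\{y_3,y_4,\bar u_3\}$ with
new variables $y_1,\dots,y_4$.

\vskip.2cm
Our first step takes (1) to (2) with $|X|\leq8\ell+k$. It uses rings as in the standard proof for
$3$-dimensional matching \cite[1979]{GJ}, weighted so that no unwanted edge appears. For now the
weights lie in the free abelian group with generators $A_q,B_q$ for each set, $C_i$ for each
variable, and $P_0,\dots,P_{k-3}$. Let $P:=2P_0+P_1+\dots+P_{k-3}$. The vertices, with their
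weights $w$ and demands $c$, are as follows.
\begin{itemize}
\item There are $k-3$ {\em apexes}, of weights $P_1,\dots,P_{k-3}$ and demand $2\ell$.
\item Each set $I_q$ has two {\em tips} of weights $\pm A_q-P$ and demand $1$, and two tips of
weights $\pm B_q-P$ and demand $|I_q|-1$.
\item For a variable $i$ lying in the sets $I_{q_1},\dots,I_{q_r}$, let
$(E_1,\dots,E_{2r}):=(A_{q_1},B_{q_1},\dots,A_{q_r},B_{q_r})$ and $E_{2r+s}:=-E_s$ for
$1\leq s\leq2r$. The variable has a {\em ring} of vertices $v_1,\dots,v_{4r}=v_0$ of demand $1$,
where $v_s$ has weight $P_0+(-1)^s(C_i+E_1+\dots+E_s)$.
\end{itemize}
A ring has total weight $4rP_0+\sum_{s\ {\rm even}}E_s=4rP_0$. Hence
$wc=2\ell(P-2P_0)-2\ell P+4\ell P_0=0$.

Consider a nonempty set of at most $k$ vertices of weight zero. If it has $\theta$ tips, then by
the coefficients of $P_0,\dots,P_{k-3}$ it has $2\theta$ ring vertices and contains each apex
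$\theta$ times. So its size is $k\theta$ and $\theta=1$. By the coefficients of the $C_i$, its
two ring vertices lie on one ring and have indices of opposite parity. Their weights add up to
$2P_0$ plus or minus the sum of the $E_s$ along a shortest arc between them. Any $2r$ cyclically
consecutive $E_s$ involve distinct generators, and the tip cancels only one of these. So the two
vertices are consecutive, say $v_{s-1},v_s$, and the tip has weight $(-1)^{s+1}E_s-P$.
Conversely, each such triple together with the apexes has weight zero. Thus $F$ has exactly one
edge for each ring and each $1\leq s\leq4r$.

The demands of a ring are met precisely when $G$ takes from it just the odd edges, which we read
as true, or just the even edges, which we read as false. In either case it takes $2r$ edges, so
the apex demands are met too. For each $I_q$ containing the variable, the odd edges cover each
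$A_q$-tip once and the even edges cover each $B_q$-tip once. So the tip demands say that each
$I_q$ has one true and $|I_q|-1$ false variables. It also follows that $c\leq\sum F$. Finally,
replace the generators by distinct powers of $2k+1$. A sum of at most $k$ weights has
coefficients in $[-2k,2k]$, so no new such sum vanishes. This gives an instance of (2) with the
same answer as (1).

\vskip.2cm
Our second step takes (2) to (3), provided that $t/N$ exceeds a suitable constant, where
$N:=|X|\geq1$. With the first step this proves (a). Choose $(j,a)$ maximizing $f_j(a)$,
complementing if necessary so that $a\leq n/2$. By (II) we have $(t-1)R<f_j(a)\leq kaR$, so $a/N$
is large as well. Maximality and (III) give $g(a-1)\leq\mu\leq g(a)$, and so by (IV)
$$g(a)\geq\delta,\qquad g(a+N-1)\leq\mu+O(NR/a)\leq\Delta.$$
Let $U:=[a]$, identify $X$ with the next $N$ vertices, and let $L$ be the rest. Take an integer
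$W>\|w\|_1$, extend $w$ by $(k-j)W$ on $U$ and by $-jW$ on $L$, and extend $c$ by zeros. As in
\cite{DLMO2}, split $\nk$ into $S_-,S_0,S_+$ according to $\sign(wx)$. The assumption on $w$ in
(2) gives
$$S_0=F\cup T,\qquad\mbox{where}\quad T:=\{x\in\nk:x(U)=j,\ x(L)=k-j\}.$$
All vertices of $U$ have the same degree $p$ in $S_+$. Every member of $S_+$ has more than $j$
vertices in $U\cup X$, so $p\leq g(a+N-1)\leq\Delta$. Choose $T_0\subseteq T$ of size
$\min\{|T|,\lfloor a(\Delta-p)/j\rfloor\}$, balanced on $U$ and on $L$, and put
$$d\ :=\ c+\sum T_0+\sum S_+.$$
This vector is computable in time $n^{O(1)}$. If $G$ solves (2) then $G\cup T_0\cup S_+$ has
degree sequence $d$. Conversely, $wd=w\sum S_+$ is the largest weight a hypergraph can have, so
any $H$ with degree sequence $d$ satisfies $S_+\subseteq H\subseteq S_+\cup S_0$. As the members
of $T$ avoid $X$, the family $H\cap F$ then solves (2).

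We must still check that $d$ is in the range. Let $(u,v)$ lie in $U\times X$ or in $X\times L$.
Then $w_u>w_v$, and no member of $S_0$ contains both vertices. So exchanging $u$ and $v$ maps the
members of $S_0\cup S_+$ through $v$ injectively to members of $S_+$ through $u$. Since
$\sum S_+\leq d\leq\sum(S_0\cup S_+)$, we get $d_v\leq d_u$. By the choice of $T_0$, the entries
on $U$ are at most $\Delta$. As $L$ is balanced, it remains to show $d(L)\geq|L|\delta$. If
$T_0=T$ then $S_+\cup T_0$ contains every $x$ with $x(U)\geq j$, so each entry on $L$ is at least
$g(a)\geq\delta$. Otherwise $d(U)>a\Delta-j$, and (I) applied to $S_+\cup T_0$ and $U$ yields
$$jd(L)\ \geq\ (k-j)d(U)-jN\Delta-kh_j(a)\ \geq\ j|L|\delta+f_j(a)-jNR-j(k-j)\ \geq\ j|L|\delta,$$
because $f_j(a)>(t-1)R$ and $t/N$ is large. This proves (a).

\vskip.2cm
Our third step gives a sufficient condition in (3) which implies (b). From now on $d$ has sum
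$km$ with $m$ an integer, since otherwise the answer is NO. Write $km=a\Delta+r+(n-a-1)\delta$
with $0\leq a<n$ and $\delta\leq r\leq\Delta$. We show that {\em if $f_j(a)\leq0$ and
$f_j(a+1)\leq0$ for all $1\leq j<k$, then $d$ is a degree sequence}. It suffices to realize
$d^*:=(\Delta,\dots,\Delta,r,\delta,\dots,\delta)$, with $r$ in position $a+1$, since $d^*$
majorizes $d$.

Let $Z:=\{\sum_xy_xx:0\leq y_x\leq1\}$ and $b\in\{a,a+1\}$. The image of $Z$ under
$z\mapsto(z([b]),z([n]\setminus[b]))$ is a Minkowski sum of segments in the directions $(j,k-j)$.
So it is the set of points $(\xi,\zeta)$ with
$$-kh'_j(b)\ \leq\ (k-j)\xi-j\zeta\ \leq\ kh_j(b),\qquad 0\leq j\leq k.$$
The point $(b\Delta,(n-b)\delta)$ satisfies the lower bounds, because $(\delta,\dots,\delta)\in Z$
and $\Delta\geq\delta$. It satisfies the upper bounds for $j=0,k$ because $\Delta\leq D$ and
$\delta\geq0$, and for the other $j$ by assumption. As $Z$ is convex and invariant under
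permutations, it contains the vector with $b$ entries $\Delta$ followed by $n-b$ entries
$\delta$. This holds for both values of $b$, so $d^*\in Z$.

Let $K_i:=\{x\in\nk:x_{a+1}=i\}$, and consider the hypergraphs $H$ with $r$ edges in $K_1$ and
$m-r$ edges in $K_0$. A vector $y$ representing $d^*$ has the integer sums $r$ on $K_1$ and $m-r$
on $K_0$, so it is a convex combination of indicators of such $H$. Hence $a\Delta$ lies between
the least and the greatest value of $\sum_{x\in H}x([a])$. Every integer between these values
occurs. Indeed, if the value of $H$ is not the greatest, then some $K_i$ contains $x\in H$ and
$x'\notin H$ with $x'([a])>x([a])$. The values of $x([a])$ on $K_i$ are consecutive integers, so
some such pair differs by exactly one, and we exchange it. Now take $H$ of value $a\Delta$, and
balance the first $a$ and the last $n-a-1$ vertices. The resulting degree sequence is $d^*$. This
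proves (b).

\vskip.2cm
Our fourth step assumes the hypothesis of (c), and either answers (3) or takes it to (4) with
$|X|=O(t)$. By the third step we can answer YES unless we find a pair $(j,a)$ with
$$0<f_j(a)\leq tR\qquad\mbox{and}\qquad|\rho|\leq R,\quad\mbox{where}\quad
\rho:=km-a\Delta-(n-a)\delta.$$
Complementation preserves these conditions and the hypothesis, so let $a\leq n/2$. Sort $d$ in
nonincreasing order and put $S:=[a]$ and $h:=h_j(a)$. Since $f_j(a)=k(a\Delta-jm-h)+j\rho$, we have
\begin{equation}\tag{VI}
|jm+h-a\Delta|\ \leq\ tR.
\end{equation}
In this step $o(1)$ denotes a quantity which tends to $0$ with $\varepsilon$, uniformly in
everything but $k$.

From $f_j(a)>0$ we get $\delta n<2ka\Delta$. For $b:=\lfloor(\delta n)^{1/k}\rfloor\leq n$ we have
$kh_{k-1}(b)=k\binom bk\leq\delta n$, so
$$t\Delta\ \geq\ f_{k-1}(b)\ \geq\ b\Delta-k\delta n\ \geq\ (b-2k^2a)\Delta.$$
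As $b\geq t/\varepsilon-1$, it follows that $t/a=o(1)$, and (IV) applies. Let
$\sigma:=\lceil\sqrt{ta}\,\rceil$. Since $f_j(a\pm\sigma)-f_j(a)\leq tR$ and $g$ is nondecreasing,
(III) gives $g(a+\sigma)\geq\mu-tR/\sigma$ and $g(a-\sigma)\leq\mu+tR/\sigma$. By (IV) these two
values of $g$ differ by $O(\sigma R/a)$. Hence both $g(a-1)$ and $g(a)$ equal $\mu+o(1)R$. In
particular $\Delta=O(R)$, again by (IV).

Now let $K:=\{x\in\nk:x(S)>j\}$ and $T:=\{x\in\nk:x(S)=j\}$. Summing the degrees of $K$ on $S$
gives $ag(a-1)=j|K|+h$. Summing those of $K\cup T$ outside $S$ gives
$(n-a)g(a)=(k-j)|K\cup T|-h$. So by (VI)
\begin{align*}
j(m-|K|)&=a(\Delta-g(a-1))+O(tR),\\
(k-j)(|K\cup T|-m)&=(n-a)(g(a)-\delta)+O(tR).
\end{align*}
Substituting the two expressions for $\mu$ in (III), we obtain
\begin{equation}\tag{VII}
m-|K|=(1+o(1))\,aR/k,\qquad|T|=(1+o(1))\,nR/k.
\end{equation}
This leaves enough freedom in the choice of edges from $T$ to spread the degrees, as follows. Put
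$\eta:=R/(2k)$.

\gap{\em Claim. Let $1\leq s=O(t)$ and $X\subseteq[n]$ with $|X|=O(t)$, and put $U:=S\setminus X$
and $L:=[n]\setminus(S\cup X)$. Let $H$ have $m$ edges and degree sequence $e$ with
$e(S)=a\Delta+O(tR)$ and $e(X)=O(tR)$. Then $H$ can be modified, keeping $e(U)$, $e(L)$ and all
degrees on $X$, so that $e(U')\leq s(\Delta-\eta)$ and $e(L')\geq s(\delta+\eta)$ for some
$s$-element sets $U'\subseteq U$ and $L'\subseteq L$.}

\vskip.2cm
By (I) and (VI), $H$ misses $O(tR)$ members of $K$ and has $O(tR)$ edges outside $K\cup T$. Also
$O(tR)$ of its edges meet $X$. So by (VII) it has $M=(1+o(1))aR/k$ edges which lie in $T$ and
avoid $X$. Delete them. Before the deletion $e(U)=|U|\Delta+O(tR)$ and $e(L)=|L|\delta+O(tR)$, so
after it the average degrees on $U$ and on $L$ are
$$\Delta-\frac jkR+o(1)R\qquad\mbox{and}\qquad\delta-\frac{k-j}k\cdot\frac a{n-a}R+o(1)R.$$
Let $U'$ consist of $s$ vertices of smallest current degree in $U$, and $L'$ of $s$ vertices of
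largest current degree in $L$. Let $T'$ be the set of members of $T$ avoiding $X\cup U'$. None of
them is now an edge, and $|T'|=(1+o(1))|T|\geq M$ since $a\leq n/2$. Each vertex of $L$ lies in
$$\frac{(k-j)|T'|}{|L|}\ =\ \frac{k-j}k\cdot\frac n{n-a}R+o(1)R$$
members of $T'$. So only $O(tR)$ members, fewer than $M$, meet $L'$. Insert $M$ members of $T'$,
including all that meet $L'$. This restores $e(U)$ and $e(L)$. The average degree is now at most
$\Delta-(j/k+o(1))R$ on $U'$ and at least $\delta+((k-j)/k+o(1))R$ on $L'$, which proves the claim.

\vskip.2cm
Let $\lambda:=a\Delta-d(S)\geq0$. Suppose first that $\lambda\geq8kt\Delta$. We show that the
answer to (3) is YES. By (VII) there is an $H$ with $m$ edges and $K\subseteq H\subseteq K\cup T$.
By (I) and (VI) its degree sequence satisfies $|e(S)-a\Delta|\leq tR$, and so
$e([n]\setminus S)\leq(n-a)\delta+2tR$. Apply the claim with $X=\emptyset$ and $s:=4kt$. As
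$s\eta=2tR$, we obtain
$$e(U\setminus U')\geq(a-s)\Delta,\qquad e(L\setminus L')\leq(n-a-s)\delta.$$
As in (V), the $b$ largest entries of $e$ then sum to at least $d([b])$ whenever $b\leq a-s$ or
$b\geq a+s$. For the remaining $b$ the same holds because
$d([b])\leq d(S)+s\Delta\leq(a-s)\Delta$. So $e$ majorizes $d$, and $d$ is a degree sequence.

Suppose next that $\lambda<8kt\Delta$. Then $\lambda=O(tR)$ and
$s:=\lceil(\lambda+R)/\eta\rceil=O(t)$. Let $X:=\{a-s+1,\dots,a+s\}$, with $U,L$ as in the claim.
We have
\begin{equation}\tag{VIII}
\sum_{i\leq a}(\Delta-d_i)=\lambda\leq s\eta,\qquad
\sum_{i>a}(d_i-\delta)=\lambda+\rho\leq s\eta.
\end{equation}
As $d$ is sorted, its entries lie in $[\Delta-\eta,\Delta]$ on $U$ and in $[\delta,\delta+\eta]$
on $L$. A solution of (3) clearly solves (4). Conversely, let $e$ solve (4), and modify it by the
claim. By (VIII),
$$e(U\setminus U')\geq d(U)-s(\Delta-\eta)\geq(|U|-s)\Delta,\qquad
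e(L\setminus L')\leq d(L)-s(\delta+\eta)\leq(|L|-s)\delta.$$
So by (V) the sequence $e$ majorizes $d$ on $U$ and on $L$, and it agrees with $d$ on $X$.
Transfers inside $U$ and inside $L$ turn it into $d$. Thus (3) and (4) have the same answer.

\vskip.2cm
Our last step solves (4) with $|X|=2s$ by a standard dynamic program. The {\em type} of $x\in\nk$
is the vector in $\Z_+^{2s+2}$ formed by $x(U)$, $x(L)$ and the entries of $x$ on $X$. There are
$\nu\leq(2s+2)^k$ types, and (4) asks for a set of edges whose types add up to a given target.
Split the edges of each type into bundles of sizes $1,2,4,\dots$ for as long as possible, and
split the remainder according to its binary expansion. Then each size occurs at most twice per
type, and any available number of edges of a type is the size of a union of its bundles. Process
all bundles in order of size, maintaining the set of attainable sums. Once all bundles of size
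less than $2^i$ are processed, discard the sums not congruent to the target modulo $2^i$, since
they cannot be completed. While the bundles of size $2^i$ are processed, all entries lie in
$[0,4k\nu2^i]$ and have prescribed residues modulo $2^i$. So we never keep more than
$(4k\nu+1)^{2s+2}$ sums. Since $s=O(t)$, this proves (c).
\epr

\gap{\em Proof of the Corollary. }
A list of at most $\binom nk$ edges is a certificate, so the problem is in NP. If
$t\geq n^{\Omega(1)}$ then (a), with $n$ polynomial in the number of clauses, is a polynomial
reduction. If $t/\log n\to\infty$ then the least admissible $n$ with $\varepsilon t\geq\ell$ is
$2^{o(\ell)}$, so a polynomial algorithm would contradict ETH. If $t\leq n^{o(1)}$ then (b) or (c)
applies for large $n$. The running time is then $2^{n^{o(1)}}$, which excludes NP-hardness under
ETH, and it is polynomial if $t\leq O(\log n/\log\log n)$. This proves (i).

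For (ii), let $Y$ be binomial with parameters $k,p$. Sampling $k$ vertices with and without
replacement differ by $O(1/n)$ in total variation, so uniformly in $a$,
$$f_j(a)=nD\,\varphi_j(a/n)+O(D),\qquad\mbox{where}\quad
\varphi_j(p):=(k-j)p\beta-j(1-p)\alpha-{\bf E}(Y-j)^+.$$
Let $\pi(p)$ be the probability of at least $j$ successes in the first $k-1$ trials. Then
$$k\pi=(k-j)\tau_j+j\tau_{j+1},\qquad{\bf E}(Y-j)^+=kp\pi-j\tau_{j+1},\qquad
\frac d{dp}{\bf E}(Y-j)^+=k\pi.$$
As $\pi$ increases, $\varphi_j$ is concave. If $\beta=\tau_j(p_j)$ then these identities give
$\varphi_j(p_j)=\varphi_j'(p_j)=0$, so the maximum of $\varphi_j$ is zero. Hence that maximum is
positive exactly when $\beta>\tau_j(p_j)$. Since $R=\Theta(D)$, we get $t\leq O(1)$ for
$\beta\leq\beta^*$ and $t=\Omega(n)$ for $\beta>\beta^*$. Now apply (i) and (a).

For (iii), put $b:=((k-1)!\,\delta n)^{1/k}$, so that $b\Delta^*=k\delta n$ and
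$n^{1/k}\leq b=o(n)$. If $\Delta\geq(1+\gamma)\Delta^*$ then $a:=\lfloor b\rfloor$ gives
$f_{k-1}(a)\geq a\Delta-k\delta n\geq(a-b/(1+\gamma))\Delta$. So $t=\Omega(n^{1/k})$ and (i)
applies. If $\Delta\leq(1-\gamma)\Delta^*$, we show that $t\leq0$ for large $n$, so that (b)
applies. Suppose $f_j(a)>0$ and write $a=zb$. Then both $(n-a)\delta$ and $k\binom ak$ are less
than $ka\Delta\leq k^2z\delta n$. The first bound keeps $z$ away from zero. Hence
$k\binom ak=(1+o(1))z^k\delta n$, and the second bound keeps $z$ bounded. If $j<k-1$ then
$h_j(a)\geq\binom a{k-1}(n-a)=\Omega(b^{k-1}n)$, whereas $a\Delta=O(b^k)$, so $f_j(a)<0$. If
$j=k-1$ then, since $kz\leq k-1+z^k$,
$$\frac{f_{k-1}(a)}{\delta n}\ \leq\ (1-\gamma)kz-(k-1)-z^k+o(1)\ \leq\ -\gamma kz+o(1)\ <\ 0.$$
Both cases contradict $f_j(a)>0$.
\epr

\end{document}
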